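\documentclass[preprint,prd,tightenlines,nofootinbib,eqsecnum,amsfonts,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Rin}{R^\text{in}}
\newcommand{\Rup}{R^\text{up}}
\allowdisplaybreaks

\begin{document}

\title{Half-integral conservative post-Newtonian terms to all orders\\
in the redshift factor of generic Kerr orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conservative dynamics of black hole binaries contains terms that are odd in $1/c$. They start at the 5.5PN order and have so far been computed one order at a time. At first order in the mass ratio we determine them to all orders, for any bound non-resonant orbit, eccentric and inclined, around a Kerr black hole. We show that the odd part of the redshift factor follows from the even part of the energy flux in each harmonic, through the operator $\tan(\frac{\pi}{2}\,\partial/\partial\ln|\omega|)$. Evaluating this formula requires neither metric reconstruction nor regularization. Through the 8.5PN order (9.5PN without spin) it reduces to a sum of the modal fluxes at infinity weighted by $\tan\pi\nu$, where $\nu$ is the renormalized angular momentum. Beyond that order the flux into the horizon also contributes. As applications we obtain the odd terms through 8PN for spherical orbits of arbitrary inclination, and the leading horizon term. For equatorial orbits our coefficients agree with those of direct self-force computations.
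\end{abstract}

\maketitle

\section{Introduction}

The redshift factor of a small body orbiting a black hole~\cite{Det08,BS11} is the quantity on which post-Newtonian (PN) theory and the self-force (SF) approach are most often compared. It is gauge invariant. At first order in the mass ratio it is also proportional to the averaged interaction Hamiltonian, so it encodes the conservative dynamics~\cite{Fujita17}.

This comparison revealed conservative terms of half-integral PN order. The first one, at 5.5PN, was found by SF methods~\cite{SFW,BD13}. Blanchet, Faye and Whiting~\cite{BFW1} traced it to the ``tail-of-tail'' interaction and computed it within PN theory, for a circular orbit around a Schwarzschild black hole. They later added the 6.5PN and 7.5PN terms~\cite{BFW2}.

Subsequent work has proceeded order by order. The SF series is known to 21.5PN for circular Schwarzschild orbits~\cite{KOW15}, to 10PN for eccentric ones~\cite{ME22}, and to 8.5PN or 8PN for circular or eccentric equatorial Kerr orbits~\cite{BDG15,KOW16,Munna23}. Parts of these series have been observed to be governed by the renormalized angular momentum~\cite{JSW15}, or to share their eccentricity dependence with terms of the flux~\cite{ME22}. On the PN side, the tail-of-tail action of Ref.~\cite{DJS15} has been extended to all multipoles~\cite{BD25} and evaluated at 6.5PN beyond first order in the mass ratio~\cite{BDG25,Pratten26}. That action is quadratic in the total mass, so it omits the higher iterations of the tail. For inclined Kerr orbits the redshift has been computed numerically~\cite{Nasipak25}, but we know of no analytic result for its half-integral terms.

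Our aim is to obtain all these terms at once, for all bound orbits in Kerr. We consider a non-spinning mass $m_1=q\,m_2$ orbiting a black hole of mass $m_2$ and dimensionless spin $a$, in units $G=c=m_2=1$. At fixed orbital frequencies the averaged redshift is $\langle\ud\tau_1/\ud t\rangle=z_0+q\,z_\text{SF}+\mathcal{O}(q^2)$, where
\begin{equation}\label{zdef}
q\,z_\text{SF}=-\frac12\left\langle\frac{h^\text{R}_{\alpha\beta}u^\alpha u^\beta}{u^t}\right\rangle .
\end{equation}
The brackets denote the average over coordinate time, and $h^\text{R}_{\alpha\beta}$ is the regular part of the metric perturbation. The quantity used in Ref.~\cite{BFW1} is $u^T_\text{SF}=-z_\text{SF}/z_0^2$. Let $q^2F_N$ be the energy flux, to infinity and into the horizon, carried by the orbital harmonic $N$ of frequency $\omega_N$. We shall prove that, to all PN orders,
\begin{equation}\label{main}
z_\text{SF}^\text{odd}=-\sum_N\frac{1}{|\omega_N|}\,\tan\left(\frac{\pi}{2}\frac{\partial}{\partial\lambda}\right)F_N^\text{even}\,.
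\end{equation}
Here ``odd'' and ``even'' refer to the power of $1/c$. The derivative acts on the logarithm $\lambda=\ln|2\omega_N|$ that appears explicitly in the flux.

The strategy is to show that odd terms can arise only through the combination $\ln(-2i\omega)$, which is imposed by the outgoing-wave condition. The part of the field that depends on this combination is a smooth vacuum perturbation. The real part of its coupling to the particle gives the redshift, and the imaginary part gives the flux.

Several of the ingredients are known. At the 4PN order, the link between the conservative logarithm, its imaginary partner and the flux is familiar from effective field theory~\cite{GLPR,CKP}. The logarithmic structure of the Teukolsky Green function underlies the theory of late-time tails~\cite{CKO}. The renormalized angular momentum has been identified with the anomalous dimension of the multipole moments~\cite{ILPZ}. The operator in Eq.~\eqref{main} is that of the derivative dispersion relations of hadron scattering~\cite{BKS}. What is new here is the exact relation for the gravitational redshift, with spin, inclination and horizon absorption included.

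Section~\ref{sec:parity} defines the odd terms and finds their only possible origin. Section~\ref{sec:log} isolates the dependence of the field on the logarithm of the frequency. In Sec.~\ref{sec:formula} we derive Eq.~\eqref{main} and put it in closed form, and in Sec.~\ref{sec:explicit} we compute explicit coefficients. The balance equation on which the derivation rests is proved in Appendix~\ref{app:balance}.

\section{Parity arguments}
\label{sec:parity}

We take $0\leqslant a<1$ and label a bound geodesic by $(v,e,x)$. Its radial turning points in Boyer--Lindquist coordinates are $r=[v^2(1\pm e)]^{-1}$. The maximum of $\cos\theta$ is $\sin\iota$, and $x=\cos\iota$ is negative for retrograde motion. The stress-energy tensor is a sum of harmonics $N=(m,k,n)$,
\begin{equation}
T^{\alpha\beta}=\sum_N T_N^{\alpha\beta}\,,\qquad T_N^{\alpha\beta}\propto e^{-i\omega_Nt+im\varphi}\,,\qquad \omega_N=m\Omega_\varphi+k\Omega_\theta+n\Omega_r\,.
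\end{equation}
We assume that the radial and polar motions are not in resonance, so that time averages are diagonal in $N$. Sums over $N$ include both $N$ and $-N$. In Eq.~\eqref{main} and its consequences they run over $\omega_N\neq0$.

By the PN series of the redshift we mean the one constructed in analytic SF calculations~\cite{KOW15,KOW16,Munna23}. Each mode is expanded in $v$, and also in $e$ for eccentric orbits, and the modes are then summed order by order. All our statements are identities between such series, and we make no claim about their convergence. A term $v^p$ in $z_\text{SF}$ is said to be of $\frac{p-2}{2}$PN order. Remainders may contain logarithms.

At fixed masses, spin angular momentum and orbital size, $v$ scales as $1/c$ and $a$ scales as $c$. We therefore call a series \textit{even} or \textit{odd} according to the sign it acquires under
\begin{equation}\label{parity}
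(v,a)\longrightarrow(-v,-a)\,,
\end{equation}
with the logarithms and the signs $\sigma_N=\text{sgn}\,\omega_N$ held fixed. For $a=0$ the odd terms are exactly those of half-integral PN order. For $a\neq0$ they are the natural generalization: the ordinary spin-orbit term $av^5$ is even, while $v^{13}$ and $av^{16}$ are odd.

The operation~\eqref{parity} has a geometrical meaning. The specific energy $E$, the combinations $vL_z$ and $v^2Q$ of the angular momentum and Carter constant, and the ratios $\Omega_i/v^3$ are power series in $v$. The parametrization thus remains valid for $v<0$. It then describes a geodesic with $L_z$ reversed, whose radial and polar phases run backward. Now the metric and the geodesic equations are invariant under $(\varphi,a,L_z)\to(-\varphi,-a,-L_z)$. Hence the system $(-v,-a)$ is the \textit{mirror image} of the system $(v,a)$. Its harmonic $N$ has frequency $-\omega_N$, and is the mirror image of the harmonic $-N$ of the original system.

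A binary and its mirror image have the same redshift. Consequently, any contribution to the redshift that is given by one and the same series for both signs of $v$ is even. This applies in particular to $z_0$. Odd terms can come only from a step of the calculation that depends on the sign of $v$. We show next that there is exactly one such step.

\section{The frequency logarithm in the field of the particle}
\label{sec:log}

We use the standard construction of the redshift in a radiation gauge~\cite{vdMS,KOW16,Munna23,Nasipak25}. For $\omega=\omega_N\neq0$, the radial function of the spheroidal mode $\ell$ of the Weyl scalar $\psi_4$ is
\begin{equation}\label{psi}
\psi_{\ell N}(r)=\frac{1}{W[\Rin,\Rup]}\times
\begin{cases}
\mathcal{I}[\Rin]\,\Rup(r) & \text{outside the orbit,}\\
\mathcal{I}[\Rup]\,\Rin(r) & \text{inside the orbit.}
\end{cases}
\end{equation}
Here $\Rin$ and $\Rup$ solve the homogeneous Teukolsky equation of spin weight $-2$, and are respectively ingoing at the horizon and outgoing at infinity. Their conserved Wronskian is $W$. The linear functional $\mathcal{I}[R]$ is an orbital average of $R$, $R'$ and $R''$, with coefficients built from the geodesic and the spheroidal harmonic.

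The Hertz potential of this mode is a linear combination of $\psi_{\ell N}$ and $\overline{\psi}_{\ell,-N}$. The coefficients are power series in $\omega$ and are the same on both sides of the orbit (Sec.~II\,D of Ref.~\cite{Munna23}). A fixed differential operator then gives the metric perturbation. Finally one continues the exterior solution to the particle, adds the static modes and the mass and angular momentum perturbations, and subtracts the regularization parameter.

Apart from $\Rup$, none of these ingredients depends on the sign of $v$.
\begin{itemize}
\item The spheroidal harmonics and their eigenvalues are power series in $a\omega$.
\item The static radial functions do not involve the frequencies.
\item The mass and angular momentum perturbations and the regularization parameter are analytic functions of the position and velocity of the particle.
\item In the representation of Mano, Suzuki and Takasugi (MST)~\cite{MST,ST03}, $\Rin$ is a series of hypergeometric functions whose argument does not contain $\omega$ and whose parameters are analytic in $\omega$. Its PN expansion produces only logarithms of $r$, hence of $v^2$.
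\end{itemize}

To describe $\Rup$ we set $\epsilon=2\omega$, $\kappa=\sqrt{1-a^2}$, $r_\pm=1\pm\kappa$, $\tau=(\epsilon-ma)/\kappa$, $\rho=r-r_-$ and $w=-2i\omega\rho$. Up to normalization the MST solution reads~\cite{ST03,Munna23}
\begin{align}\label{Rup}
\Rup={}&e^{i\omega\rho}\rho^{\nu}(r-r_+)^2\left(\frac{\rho}{r-r_+}\right)^{i(\epsilon+\tau)/2}\nonumber\\
&\times\sum_{j=-\infty}^{+\infty}f_j\,(-w)^j\,\frac{(\nu-1-i\epsilon)_j}{(\nu+3+i\epsilon)_j}\,U(j+\nu-1-i\epsilon,\,2j+2\nu+2,\,w)\,,
\end{align}
where $U$ is the Tricomi function and $(\cdot)_j$ the Pochhammer symbol. The coefficients $f_j$ are power series in $\epsilon$. So is the renormalized angular momentum $\nu=\ell+\delta$, with
\begin{equation}\label{delta}
\delta=-b_\ell\,\epsilon^2+c_\ell\,ma\,\epsilon^3+\mathcal{O}(\epsilon^4)\,.
\end{equation}
The series $\delta$ is real and even. We shall need the values $b_2=\frac{107}{210}$, $b_3=\frac{13}{42}$, $b_4=\frac{1571}{6930}$, $c_2=\frac1{12}$ and $c_3=\frac7{360}$, which follow from Eq.~(3.3) of Ref.~\cite{Munna23}.

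We insert in Eq.~\eqref{Rup} the expression of $U$ in terms of the entire Kummer function $M$,
\begin{equation}\label{Kummer}
U(\alpha,\beta,w)=\frac{\Gamma(\beta-1)}{\Gamma(\alpha)}\,w^{1-\beta}M(\alpha-\beta+1,2-\beta,w)+\frac{\Gamma(1-\beta)}{\Gamma(\alpha-\beta+1)}\,M(\alpha,\beta,w)\,.
\end{equation}
For every $j$, the factor $w^{1-\beta}$ is an integer power of $w$ times $\rho^{-2\delta}e^{-2\delta L}$, where
\begin{equation}\label{Lphys}
L=\ln(-2i\omega)=\lambda-\frac{i\pi}{2}\,\sigma\,,\qquad\lambda=\ln|2\omega|\,,\qquad\sigma=\text{sgn}\,\omega\,.
\end{equation}
Moreover, the $\Gamma$ functions for different $j$ differ only by rational functions of $\delta$ and $i\epsilon$. Dividing Eq.~\eqref{Rup} by $e^{-2\delta L}\,\Gamma(1+2\delta)/\Gamma(1+\delta-i\epsilon)$, we find that $\Rup$ is proportional to
\begin{equation}\label{RL}
R^L=A+X(L)\,B\,,\qquad X(L)=e^{2\delta L}\,\frac{\Gamma(1-2\delta)\,\Gamma(1+\delta-i\epsilon)}{\Gamma(1+2\delta)\,\Gamma(1-\delta-i\epsilon)}\,.
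\end{equation}
The functions $A$ and $B$ come from the first and second terms of Eq.~\eqref{Kummer}. They are the two Coulomb-type solutions of MST, and they contain neither $\lambda$ nor $\sigma$. Thus \textit{the sign of $v$ enters the calculation only through $L$}.

The PN orders of the MST series are listed in Tables III and V of Ref.~\cite{KOW16}. The term $XB$ is of order $v^{2\ell-2}$ relative to $A$. In $\Rin$, the component along $A$ is of order $v^{4\ell-1}$ relative to the component along $B$, or $v^{4\ell+2}$ if $ma=0$. Therefore
\begin{equation}\label{orders}
\frac{XB}{A}=\mathcal{O}(v^{2\ell-2})\,,\qquad
\mathcal{K}\equiv X\,\frac{W[\Rin,B]}{W[\Rin,A]}=
\begin{cases}\mathcal{O}(v^{6\ell-3}) & \text{in general,}\\ \mathcal{O}(v^{6\ell}) & \text{if }a=0.\end{cases}
\end{equation}
These estimates assume $\omega\sim v^3$. Both ratios are smaller still for the harmonics whose frequency is a precession frequency.

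Since $R^L$ solves the Teukolsky equation for any value of $L$, we may treat the $L_N$ as free complex parameters, subject to the reality condition $L_{-N}=\overline{L}_N$. Let $h[L]$ be the field obtained by using $R^{L_N}$ instead of $\Rup$ in Eq.~\eqref{psi}. The retarded field corresponds to the values~\eqref{Lphys}, and $h[0]$ will serve as a reference. The function
\begin{equation}
\frac{R^L}{W[\Rin,R^L]}-\frac{R^0}{W[\Rin,R^0]}
\end{equation}
has zero Wronskian with $\Rin$, so it equals $C(L)\Rin$ for some constant $C(L)$. Both lines of Eq.~\eqref{psi} then change by the same function, namely $C(L)\,\mathcal{I}[\Rin]\,\Rin(r)$. It follows that
\begin{equation}
h[L]-h[0]=\sum_N H_N(L_N)
\end{equation}
is a \textit{smooth vacuum perturbation}, with $H_N\propto e^{-i\omega_Nt+im\varphi}$. It plays the role of the regular homogeneous solution of Ref.~\cite{BFW1}.

We have $X(L)-X(0)=\mathcal{O}(v^6)$, so by Eq.~\eqref{orders} the mode $\ell$ of $H_N$ is suppressed by $v^{2\ell+4}$. At any given order, only finitely many modes contribute to $H_N$, and they are polynomials in $L$. In particular $H_N$ is not affected by the regularization. Equation~\eqref{zdef} becomes
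\begin{equation}\label{zsplit}
z_\text{SF}=z_\text{ref}-\sum_N\text{Re}\,G_N(L_N)\,,\qquad
G_N(L)=\frac{1}{2q^2}\int\ud^3x\,\sqrt{-g}\;\overline{T}{}_N^{\alpha\beta}\,H_{N\alpha\beta}(L)\,,
\end{equation}
where $z_\text{ref}$ is the regularized redshift of $h[0]$.

It remains to apply the mirror symmetry. Under $(\omega,a,L)\to(-\omega,-a,\overline{L})$ at fixed $m$, the functions $\Rin$, $A$, $B$ and $X$ go into their complex conjugates. The reflection $\varphi\to-\varphi$ likewise exchanges $\psi_4$ with its conjugate. The mirror image of $h[L]$ is therefore the field $h[\overline{L}]$ of the system $(-v,-a)$. This has two consequences.

First, $z_\text{ref}$ is mirror invariant. It is also given by the same series for both signs of $v$, so it is even. The static modes, the mass and angular momentum perturbations and the regularization are all contained in $z_\text{ref}$, and they drop out of the odd part.

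Second, $G_N(-v,-a;\overline{L})=\overline{G_N(v,a;L)}$. Separating the real and imaginary parts of the coefficient of each power of $L$, we may write
\begin{equation}\label{Gpm}
G_N(L)=G_N^+(L)+i\,G_N^-(L)\,,
\end{equation}
where $G_N^+$ and $G_N^-$ have real coefficients, $G_N^+$ is even and $G_N^-$ is odd.

\section{General formula for the odd terms}
\label{sec:formula}

Let $q^2F^\infty_{\ell N}$ and $q^2F^\text{H}_{\ell N}$ be the usual modal energy fluxes at infinity and into the horizon~\cite{TP74,SF16}, and let $F_N=\sum_\ell(F^\infty_{\ell N}+F^\text{H}_{\ell N})$. They are proportional to the squared amplitudes of the two lines of Eq.~\eqref{psi}. At large $r$ we have $U(\alpha,\beta,w)\sim w^{-\alpha}$, so the asymptotic amplitude of $R^L$ depends on $L$ through the factor $e^{(\delta+i\epsilon)L}$. Its squared modulus is $e^{2\delta\lambda+2\pi|\omega|}$. Using also $W[\Rin,R^L]=(1+\mathcal{K})\,W[\Rin,A]$, we obtain
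\begin{equation}\label{fluxes}
F^\infty_{\ell N}=\mathcal{A}_{\ell N}\,\frac{e^{2\delta\lambda+2\pi|\omega|}}{|1+\mathcal{K}|^2}\,,\qquad
F^\text{H}_{\ell N}=\mathcal{B}_{\ell N}\,\frac{\bigl|\mathcal{I}[A]+X\,\mathcal{I}[B]\bigr|^2}{|1+\mathcal{K}|^2}\,.
\end{equation}
The factors $\mathcal{A}_{\ell N}$ and $\mathcal{B}_{\ell N}$ contain neither $\lambda$ nor $\sigma$, and they are even by mirror symmetry.

Equations~\eqref{fluxes} define the fluxes as functions of $\lambda$, at fixed $\omega$ and for a fixed orbit. The derivative $\partial_\lambda$ does not act on the logarithms of $r$. In Appendix~\ref{app:balance} we show that energy balance holds for every value of $\lambda$, in the form
\begin{equation}\label{balance}
F_N(\lambda)=F_N^\text{ref}+\omega_N\,\text{Im}\,G_N\!\left(\lambda-\frac{i\pi}{2}\sigma_N\right).
\end{equation}
Here $F_N^\text{ref}$ is the net flux of the field $h[0]$. It is independent of $\lambda$, and it is even for the same reason as $z_\text{ref}$.

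Now let $D=\frac{\pi}{2}\partial_\lambda$. At each order $G_N$ is a polynomial in its argument, so Taylor's formula gives exactly
\begin{equation}
G_N\!\left(\lambda-\frac{i\pi}{2}\sigma_N\right)=(\cos D-i\sigma_N\sin D)\,\bigl[G_N^+(\lambda)+i\,G_N^-(\lambda)\bigr]\,.
\end{equation}
We insert the real part in Eq.~\eqref{zsplit} and the imaginary part in Eq.~\eqref{balance}. Sorting the terms by parity, and recalling that $\omega_N$ is odd, we get
\begin{subequations}\label{four}
\begin{align}
z_\text{SF}^\text{odd}&=-\sum_N\sigma_N\sin D\;G_N^-\,, & F_N^\text{even}&=F_N^\text{ref}+\omega_N\cos D\;G_N^-\,,\label{foura}\\
z_\text{SF}^\text{even}&=z_\text{ref}-\sum_N\cos D\;G_N^+\,, & F_N^\text{odd}&=-|\omega_N|\sin D\;G_N^+\,.\label{fourb}
\end{align}
\end{subequations}
The operator $\cos D$ is invertible on polynomials, and $\tan D$ annihilates $F_N^\text{ref}$. Eliminating $G_N^-$ from Eqs.~\eqref{foura} therefore yields
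\begin{equation}\label{mainbis}
z_\text{SF}^\text{odd}=-\sum_N\frac{1}{|\omega_N|}\,\tan D\;F_N^\text{even}\,,
\end{equation}
which is the announced formula~\eqref{main}. In the same way Eqs.~\eqref{fourb} determine all the frequency logarithms in the even part,
\begin{equation}\label{companion}
\partial_\lambda z_\text{SF}^\text{even}=\sum_N\frac{1}{|\omega_N|}\,\partial_\lambda\cot D\;F_N^\text{odd}\,.
\end{equation}

The operator in Eq.~\eqref{mainbis} is easily evaluated. By Eqs.~\eqref{fluxes}, the total flux in a mode is a power series in $e^{2\delta\lambda}$. Let $F^{(j)}_{\ell N}$ be the term proportional to $e^{2j\delta\lambda}$. On this term $D$ has the eigenvalue $j\pi\delta$, and $\delta$ is even. Hence, with no approximation,
\begin{equation}\label{closed}
z_\text{SF}^\text{odd}=-\sum_{\ell,N}\;\sum_{j\geqslant1}\frac{\tan(j\pi\nu_{\ell N})}{|\omega_N|}\,\bigl[F^{(j)}_{\ell N}\bigr]^\text{even}\,.
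\end{equation}

At low orders this simplifies further. If $\mathcal{K}$ is neglected, $F^\infty_{\ell N}$ has only the term $j=1$. Its even part is then obtained by replacing $e^{2\pi|\omega|}$ with $\cosh2\pi\omega$. Since $\delta F^\infty/\omega=\mathcal{O}(v^{13})$, Eq.~\eqref{orders} shows that the error is $\mathcal{O}(v^{22})$, or $\mathcal{O}(v^{25})$ if $a=0$. Thus
\begin{equation}\label{simple}
z_\text{SF}^\text{odd}=-\sum_{\ell,N}\tan(\pi\nu_{\ell N})\,\frac{1+e^{-4\pi|\omega_N|}}{2|\omega_N|}\,F^\infty_{\ell N}+z^\text{H}+\mathcal{O}(v^{22})\,,
\end{equation}
where $z^\text{H}$ is the contribution of the horizon flux to Eq.~\eqref{mainbis}.

The horizon flux is $\mathcal{O}(v^{15})$, or $\mathcal{O}(v^{18})$ if $a=0$~\cite{TMT97,SF16}. By Eqs.~\eqref{orders} and~\eqref{fluxes}, it depends on $\lambda$ only at relative order $v^8$. So $z^\text{H}$ is $\mathcal{O}(v^{20})$ in general and $\mathcal{O}(v^{23})$ for $a=0$. The sum in Eq.~\eqref{simple} is therefore complete by itself through 8.5PN in Kerr, and through 9.5PN in Schwarzschild. Keeping only $\tan\pi\nu\simeq-\pi b_\ell\epsilon^2$ and dropping the tail corrections gives back the frequency-domain structure of the tail-of-tail action~\cite{DJS15,BD25}.

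In tabulated flux series the logarithms of $\omega$ and of $r$ are usually merged, but Euler's constant separates them again. Indeed Eq.~\eqref{RL} shows that $X$ contains $\gamma_\text{E}$ only in the combination $L+\gamma_\text{E}$. The only other $\Gamma$ functions occur in the relative weight of $A$ and $B$ in $\Rin$. By the connection formula of the hypergeometric function they appear there as
\begin{equation}
\frac{\Gamma(1-2\delta)\,\Gamma(1+\delta-i\epsilon)\,\Gamma(1+\delta-i\tau)}{\Gamma(1+2\delta)\,\Gamma(1-\delta-i\epsilon)\,\Gamma(1-\delta-i\tau)}\,.
\end{equation}
The arguments in the numerator and in the denominator have the same sum. Hence $\gamma_\text{E}$ cancels, provided that each digamma function is written as a harmonic number minus $\gamma_\text{E}$. With this convention one may replace $\partial_\lambda$ by $\partial/\partial\gamma_\text{E}$ in Eqs.~\eqref{mainbis} and~\eqref{companion}.

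\section{Control of the odd terms in the redshift factor through 8PN}
\label{sec:explicit}

We begin with circular equatorial orbits, for which $r=v^{-2}$ and $\omega=m\Omega$ with $\Omega=v^3/(1+av^3)$. We write the flux at infinity in the pair of modes $(\ell,\pm m)$ as $\frac{32}{5}v^{10}\eta_{\ell m}$. Equations~\eqref{delta} and~\eqref{simple} give
\begin{equation}\label{circ}
z_\text{SF}^\text{odd}=\frac{128\pi}{5}\,v^{10}\,\Omega\sum_{\ell}\sum_{m>0}m\,\bigl(b_\ell-2c_\ell\,m^2a\,\Omega\bigr)\,\eta^\text{even}_{\ell m}+\mathcal{O}(v^{19})\,.
\end{equation}
Through order $v^5$ the even parts of the fluxes are~\cite{TSTS96}
\begin{subequations}
\begin{align}
\eta^\text{even}_{22}&=1-\tfrac{107}{21}v^2-6av^3+\left(\tfrac{4784}{1323}+2a^2\right)v^4+\tfrac{4216}{189}av^5\,,\\
\eta^\text{even}_{21}&=\tfrac1{36}v^2-\tfrac1{12}av^3+\left(-\tfrac{17}{504}+\tfrac1{16}a^2\right)v^4-\tfrac{793}{9072}av^5\,,\\
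\eta^\text{even}_{33}&=\tfrac{1215}{896}v^2-\tfrac{1215}{112}v^4-\tfrac{1215}{112}av^5\,,\qquad
\eta^\text{even}_{32}=\tfrac5{63}v^4-\tfrac{40}{189}av^5\,,\\
\eta^\text{even}_{31}&=\tfrac1{8064}v^2-\tfrac1{1512}v^4-\tfrac{17}{9072}av^5\,,\qquad
\eta^\text{even}_{44}=\tfrac{1280}{567}v^4\,,\qquad\eta^\text{even}_{42}=\tfrac5{3969}v^4\,.
\end{align}
\end{subequations}
Summing these seven modes we find
\begin{align}\label{equat}
z_\text{SF}^\text{odd}=\pi v^{13}\biggl[&\frac{13696}{525}-\frac{368693}{3675}v^2-\frac{343088}{1575}av^3\nonumber\\
&+\left(-\frac{361209292}{3274425}+\frac{5564}{105}a^2\right)v^4+\frac{5265731}{9450}av^5+\mathcal{O}(v^6)\biggr]\,.
\end{align}

These coefficients can be compared with direct calculations, using $z_0^2=(1-3v^2+2av^3)/(1+av^3)^2$. For $a=0$ we have $v^2=y=\Omega^{2/3}$, and
\begin{equation}
\bigl(u^T_\text{SF}\bigr)^\text{odd}=\pi y^{13/2}\left[-\frac{13696}{525}+\frac{81077}{3675}\,y+\frac{82561159}{467775}\,y^2+\mathcal{O}(y^3)\right].
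\end{equation}
These are the results of Refs.~\cite{SFW,BFW1,BFW2}. At the next order, the terms $(\frac{16}{3}\pi^2-\frac{1712}{105}\gamma_\text{E})v^6$ of $\eta_{22}$ add $-\frac{219136}{1575}\pi^3+\frac{23447552}{55125}\pi\gamma_\text{E}$ to the coefficient of $y^{19/2}$, as found in Ref.~\cite{BD14}. For $a\neq0$, the spin-dependent odd terms of $2z_0z_\text{SF}$ are
\begin{equation}
-\frac{686176}{1575}\pi av^{16}+\frac{11128}{105}\pi a^2v^{17}+\frac{9093107}{4725}\pi av^{18}\,.
\end{equation}
They coincide with those of the same quantity, denoted $-h_{kk}$, obtained by metric reconstruction in Ref.~\cite{BDG15}.

We turn to inclined orbits. At linear order in $a$ the metric depends covariantly on the spin vector. For a spherical orbit of given radius, the terms of Eq.~\eqref{equat} linear in $a$ are therefore simply multiplied by $x$. Only the term $a^2v^{17}$ needs a new calculation.

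At relative order $a^2v^4$ the flux at infinity has two origins. One is the mass quadrupole of a Newtonian orbit perturbed by the quadrupole moment of the black hole. The other is the current quadrupole produced by the recoil of the spinning hole~\cite{Kidder95}. Both have $\ell=2$. The spheroidal mixing with $\ell=3$ affects the $a^2$ terms only at relative order $v^6$. For any $e$ and $x$, Eq.~\eqref{simple} thus gives
\begin{equation}\label{tailrel}
z_\text{SF}^\text{odd}\Big|_{a^2v^{17}}=\frac{214\pi}{105}\sum_{\ell,N}|\omega_N|\,F^\infty_{\ell N}\bigg|_{a^2v^{17}}=\frac{107}{105}\,F^\infty\Big|_{a^2v^{17}}\,.
\end{equation}
In the last step we used Eq.~\eqref{fluxes}: at this order the odd part of the total flux $F^\infty$ is the tail term $2\pi\sum|\omega_N|F^\infty_{\ell N}$. This flux coefficient is known for generic orbits through $e^{16}$~\cite{SF16,SFIN26}, and so the redshift coefficient is known to the same order.

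For $e=0$ we can evaluate Eq.~\eqref{tailrel} directly. We choose units in which the orbital radius and the Keplerian frequency equal one, and set $\xi=a^2v^4$. The Newtonian limit of the Kerr geodesic equations is
\begin{subequations}
\begin{align}
\Sigma^2\dot r^2&=(r^2+\xi)(2\mathcal{E}r^2+2r-Q)-L_z^2r^2\,,\\
\Sigma^2\dot\zeta^2&=(1-\zeta^2)(Q+2\mathcal{E}\xi\zeta^2)-L_z^2\zeta^2\,,\\
\Sigma\,\dot\varphi&=\frac{L_z}{1-\zeta^2}-\frac{\xi L_z}{r^2+\xi}\,,
\end{align}
\end{subequations}
where $\zeta=\cos\theta$, $\Sigma=r^2+\xi\zeta^2$ and $\mathcal{E}$ is the Newtonian energy. The Cartesian position is given by $y^1+iy^2=\sqrt{r^2+\xi}\,\sin\theta\,e^{i\varphi}$ and $y^3=r\zeta$. We require a double root at $r=1$ and a turning point at $\zeta=\sin\iota$. To first order in $\xi$ this fixes
\begin{equation}
2\mathcal{E}=-1+\xi x^2\,,\qquad Q=(1-x^2)(1+3\xi x^2)\,,\qquad L_z^2=x^2(1-\xi+3\xi x^2)\,.
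\end{equation}
The motion is then
\begin{subequations}
\begin{align}
y^1+iy^2&=\left(1+\tfrac12\xi\right)(\cos\vartheta+ix\sin\vartheta)\,e^{-3i\xi xt/2}\,,\qquad y^3=\sin\iota\,\sin\vartheta\,,\\
\vartheta&=\Omega_\theta t+\tfrac38\xi\sin^2\!\iota\,\sin2\Omega_\theta t\,,\qquad\Omega_\theta=1+\tfrac34\xi(3x^2-1)\,.
\end{align}
\end{subequations}

The mass quadrupole $q\,y^{\langle i}y^{j\rangle}$ radiates at the five frequencies $2\Omega_\theta-\frac32m\xi x$, with $|m|\leqslant2$. Its other harmonics do not contribute at this order. The squared amplitudes, normalized to unit sum at $\xi=0$, are
\begin{equation}
w_{\pm2}=\frac{(1\pm x)^4}{16}(1+2\xi)\,,\quad w_{\pm1}=\frac{(1-x^2)(1\pm x)^2}{4}(1+\xi)\,,\quad w_0=\frac{3(1-x^2)^2}{8}\left(1+\frac{2\xi}{3}\right).
\end{equation}
Thus $\sum w_m=1+\xi(1+x^2)$ and $\sum m\,w_m=2x+\mathcal{O}(\xi)$. The mean frequency is $2[1-\frac34\xi(1-x^2)]$.

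The spin part of the current quadrupole is $J_{ij}=-\frac32q\,S^{\langle i}y^{j\rangle}$, where $S^i$ is the spin of the hole, and it oscillates at unit frequency. Its power $\frac{16}{45}\langle J^{(3)}_{ij}J^{(3)}_{ij}\rangle$ is the fraction $\xi(7-x^2)/96$ of the Newtonian flux $F_0$. Since the power of each quadrupole scales as $\omega^6$, we obtain
\begin{equation}\label{moments}
\sum_{\ell,N}\left|\frac{\omega_N}{2}\right|^p\frac{F^\infty_{\ell N}}{F_0}=1+\xi\left[1+x^2-\frac{3(6+p)}{4}(1-x^2)+\frac{7-x^2}{96\cdot2^p}\right],
\end{equation}
where only the Newtonian and $a^2v^4$ terms are displayed. For $p=0$ the bracket equals $(527x^2-329)/96$, in agreement with the Teukolsky flux in Eq.~(32) of Ref.~\cite{SF16}. For $p=1$, the case needed in Eq.~\eqref{tailrel}, it equals $(1199x^2-809)/192$. Hence, for a spherical orbit of radius $v^{-2}$ and arbitrary inclination,
\begin{align}\label{inclined}
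z_\text{SF}^\text{odd}=\pi v^{13}\biggl[&\frac{13696}{525}-\frac{368693}{3675}v^2-\frac{343088}{1575}\,ax\,v^3\nonumber\\
&+\left(-\frac{361209292}{3274425}+\frac{214}{1575}\,a^2\bigl(1199x^2-809\bigr)\right)v^4\nonumber\\
&+\frac{5265731}{9450}\,ax\,v^5+\mathcal{O}(v^6)\biggr]\,.
\end{align}
This is the complete odd part through 8PN. For $x=1$ it reduces to Eq.~\eqref{equat}. The spin-squared term changes sign at $x^2=809/1199$.

Finally we check that the horizon term of Eq.~\eqref{simple} does not vanish, by computing it at leading order for circular equatorial orbits. The modes $\ell=|m|=2$ dominate, and for them $\mathcal{I}[R]$ is proportional to the value of $R$ on the orbit. The term $j=0$ of Eq.~\eqref{Rup} gives
\begin{equation}
\frac{XB}{A}\simeq\frac{\Gamma(-2\nu-1)\,\Gamma(\nu-1-i\epsilon)}{\Gamma(2\nu+1)\,\Gamma(-\nu-2-i\epsilon)}\,w^{2\nu+1}\simeq-\frac{i\epsilon}{240\,\delta}\,w^{5+2\delta}\,.
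\end{equation}
The derivative of this ratio with respect to $\lambda$ is $-\frac{8}{15}\omega^6r^5$. With $|\omega|=2v^3$, Eq.~\eqref{fluxes} then gives $\partial_\lambda F^\text{H}\simeq-\frac{1024}{15}v^8F^\text{H}$, so that $z^\text{H}\simeq\frac{256\pi}{15}v^5F^\text{H}$. The leading horizon flux is $-\frac85(a+3a^3)v^{15}$, or $\frac{32}{5}v^{18}$ when $a=0$~\cite{TMT97}. Therefore
\begin{equation}\label{horizon}
z^\text{H}\simeq-\frac{2048\pi}{75}\,(a+3a^3)\,v^{20}\quad(a\neq0)\,,\qquad z^\text{H}\simeq\frac{8192\pi}{75}\,v^{23}\quad(a=0)\,.
\end{equation}
These terms are to be added to the sum in Eq.~\eqref{simple}, at the 9PN and 10.5PN orders respectively. They arise when the dissipative part of the tail field acts on the dissipative response of the black hole, the product of the two being conservative.

Equation~\eqref{main} thus converts any expansion of the modal fluxes into the odd part of the redshift, and hence of the conservative Hamiltonian~\cite{Fujita17}. Fluxes known to relative $n$PN order give this part to $(n+5.5)$PN order. The result is limited to first order in the mass ratio, and the even terms without frequency logarithms still require a regularized SF calculation.

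\appendix

\section{Proof that the balance equation holds for any value of the frequency logarithm}
\label{app:balance}

Energy balance for the retarded field is standard~\cite{Galtsov82}. It is not sufficient here, because on a given orbit $\ln\omega$ and $\ln r$ are not independent. We need Eq.~\eqref{balance} with $\lambda$ as a free variable.

Let $\mathsf{E}$ be the linearized Einstein operator, so that $\mathsf{E}h=8\pi T$. It is self-adjoint, meaning that for any two perturbations
\begin{equation}\label{green}
h'^{\alpha\beta}(\mathsf{E}h)_{\alpha\beta}-h^{\alpha\beta}(\mathsf{E}h')_{\alpha\beta}=\nabla_\alpha\Theta^\alpha(h',h)\,,
\end{equation}
where $\Theta^\alpha$ is a local bilinear current. The averaged outward energy flux through a sphere lying in vacuum is
\begin{equation}
\Phi[h]=\frac{1}{32\pi}\left\langle\oint\Theta^\alpha(\partial_th,h)\,\ud S_\alpha\right\rangle .
\end{equation}
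This is the flux of canonical energy~\cite{HW13}. It is gauge invariant and does not change when the sphere is moved within a vacuum region. For waves that are outgoing at infinity, or ingoing at the horizon, it gives the fluxes of Ref.~\cite{TP74}.

The field $h=h[0]$ differs from the retarded field by a smooth vacuum perturbation, so it solves $\mathsf{E}h=8\pi T$. We add to it the vacuum perturbation $H=H_N(L)+\overline{H_N(L)}$ for a single pair of harmonics $\pm N$. Let $\Delta\Phi$ denote the flux through a sphere outside the orbit minus the flux through a sphere inside it.

We integrate Eq.~\eqref{green} over the shell between the two spheres and average over time. We do this for each of the three pairs $(\partial_tH,h)$, $(\partial_th,H)$ and $(\partial_tH,H)$. The last pair gives zero. The first two give the same result after an integration by parts in $t$. Hence
\begin{equation}
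\Delta\Phi[h+H]-\Delta\Phi[h]=\frac12\left\langle\int\ud^3x\,\sqrt{-g}\;T^{\alpha\beta}\partial_tH_{\alpha\beta}\right\rangle=2q^2\,\omega_N\,\text{Im}\,G_N(L)\,.
\end{equation}
The factor 2 accounts for the two harmonics $\pm N$. The net flux of the harmonic $N$ in the field $h[L]$ is therefore $q^2[F_N^\text{ref}+\omega_N\,\text{Im}\,G_N(L)]$, for every complex $L$.

It remains to show that, for $L=\lambda-i\pi\sigma/2$ with any real $\lambda$, this net flux is the one given by Eqs.~\eqref{fluxes}. Outside the orbit the field is a sum of the vacuum modes built from $R^L$, with amplitudes $Z_\ell=\mathcal{I}[\Rin]/W[\Rin,R^L]$. The polarization of each mode is fixed by the equatorial symmetry of the orbit, independently of $L$. The outer flux thus has the form $\sum_{\ell\ell'}\overline{Z}_\ell Z_{\ell'}\Phi_{\ell\ell'}$, where $\Phi_{\ell\ell'}$ depends neither on the radius of the sphere nor on the orbit.

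We evaluate $\Phi_{\ell\ell'}$ in two ways. At finite radius, Eq.~\eqref{RL} gives a series in $\omega$ whose coefficients are polynomials in $\lambda$. When $\lambda=\ln|2\omega|$ the waves are outgoing, and we may instead take the sphere to infinity. This gives zero for $\ell\neq\ell'$, and for $\ell=\ell'$ the standard expression proportional to $e^{2\delta\lambda+2\pi|\omega|}$.

The two results agree for all small $\omega$ of a given sign. Here $\omega$ is a free variable, since no orbit is involved, and an expansion in powers of $\omega$ and $\ln|\omega|$ is unique. The results therefore agree for each power of $\lambda$ separately, and so for all $\lambda$. For the same reason $W[\Rin,R^L]$ has the same dependence on $\lambda$ whether it is computed at finite radius or from the asymptotic amplitudes. The outer flux is consequently $q^2\sum_\ell F^\infty_{\ell N}(\lambda)$.

Inside the orbit the modes are those built from $\Rin$, which are ingoing at the horizon for every $L$. Only their amplitudes $\mathcal{I}[R^L]/W[\Rin,R^L]$ depend on $\lambda$. The flux through the inner sphere is thus $-q^2\sum_\ell F^\text{H}_{\ell N}(\lambda)$. The net flux equals $q^2F_N(\lambda)$, which proves Eq.~\eqref{balance}.

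\begin{thebibliography}{99}

\bibitem{Det08} S. Detweiler, Phys. Rev. D \textbf{77}, 124026 (2008).
\bibitem{BS11} L. Barack and N. Sago, arXiv:1101.3331.
\bibitem{Fujita17} R. Fujita, S. Isoyama, A. Le Tiec, H. Nakano, N. Sago, and T. Tanaka, Class. Quantum Grav. \textbf{34}, 134001 (2017).
\bibitem{SFW} A. G. Shah, J. L. Friedman, and B. F. Whiting, arXiv:1312.1952.
\bibitem{BD13} D. Bini and T. Damour, arXiv:1312.2503.
\bibitem{BFW1} L. Blanchet, G. Faye, and B. F. Whiting, arXiv:1312.2975.
\bibitem{BFW2} L. Blanchet, G. Faye, and B. F. Whiting, arXiv:1405.5151.
\bibitem{KOW15} C. Kavanagh, A. C. Ottewill, and B. Wardell, Phys. Rev. D \textbf{92}, 084025 (2015).
\bibitem{ME22} C. Munna and C. R. Evans, arXiv:2203.13832.
\bibitem{BDG15} D. Bini, T. Damour, and A. Geralico, arXiv:1510.06230.
\bibitem{KOW16} C. Kavanagh, A. C. Ottewill, and B. Wardell, arXiv:1601.03394.
\bibitem{Munna23} C. Munna, arXiv:2307.11158.
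\bibitem{JSW15} N. K. Johnson-McDaniel, A. G. Shah, and B. F. Whiting, Phys. Rev. D \textbf{92}, 044007 (2015).
\bibitem{DJS15} T. Damour, P. Jaranowski, and G. Sch\"afer, arXiv:1502.07245.
\bibitem{BD25} D. Bini and T. Damour, arXiv:2504.20204.
\bibitem{BDG25} D. Bini, T. Damour, and A. Geralico, arXiv:2507.08708.
\bibitem{Pratten26} G. Pratten, arXiv:2608.01774.
\bibitem{Nasipak25} Z. Nasipak, arXiv:2507.07746.
\bibitem{GLPR} C. R. Galley, A. K. Leibovich, R. A. Porto, and A. Ross, arXiv:1511.07379.
\bibitem{CKP} G. Cho, G. K\"alin, and R. A. Porto, arXiv:2112.03976.
\bibitem{CKO} M. Casals, C. Kavanagh, and A. C. Ottewill, Phys. Rev. D \textbf{94}, 124053 (2016).
\bibitem{ILPZ} M. M. Ivanov, Y.-Z. Li, J. Parra-Martinez, and Z. Zhou, arXiv:2504.07862.
\bibitem{BKS} J. B. Bronzan, G. L. Kane, and U. P. Sukhatme, Phys. Lett. B \textbf{49}, 272 (1974).
\bibitem{vdMS} M. van de Meent and A. G. Shah, Phys. Rev. D \textbf{92}, 064025 (2015).
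\bibitem{MST} S. Mano, H. Suzuki, and E. Takasugi, Prog. Theor. Phys. \textbf{95}, 1079 (1996).
\bibitem{ST03} M. Sasaki and H. Tagoshi, Living Rev. Relativity \textbf{6}, 6 (2003).
\bibitem{TP74} S. A. Teukolsky and W. H. Press, Astrophys. J. \textbf{193}, 443 (1974).
\bibitem{SF16} N. Sago and R. Fujita, arXiv:1505.01600.
\bibitem{TMT97} H. Tagoshi, S. Mano, and E. Takasugi, arXiv:gr-qc/9711072.
\bibitem{TSTS96} H. Tagoshi, M. Shibata, T. Tanaka, and M. Sasaki, arXiv:gr-qc/9603028.
\bibitem{BD14} D. Bini and T. Damour, arXiv:1403.2366.
\bibitem{Kidder95} L. E. Kidder, Phys. Rev. D \textbf{52}, 821 (1995).
\bibitem{SFIN26} N. Sago, R. Fujita, S. Isoyama, and H. Nakano, arXiv:2603.27941.
\bibitem{Galtsov82} D. V. Gal'tsov, J. Phys. A \textbf{15}, 3737 (1982).
\bibitem{HW13} S. Hollands and R. M. Wald, Commun. Math. Phys. \textbf{321}, 629 (2013).

\end{thebibliography}

\end{document}
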